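# Products in differential cohomology from even spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Upmeier's theorem that every rationally even multiplicative cohomology theory has a multiplicative differential extension compatible with integration. On a space with no odd rational homology, an even-degree differential class is just a cohomology class together with a closed form representing its Chern character. Such pairs already form a commutative ring. We define differential cohomology by formally pulling these pairs back along maps. The ring axioms are then inherited, and no coherence conditions arise.

## 1. Introduction

Let $E$ be a multiplicative cohomology theory. This means that $E$ is represented by a spectrum, and that its cohomology groups have natural, associative, unital, graded commutative products compatible with suspension. Put $V=E^*(\mathrm{pt})\otimes\mathbb R$. Let $\mathrm{ch}\colon E^*\to H^*(-;V)$ be the Chern–Dold character, a multiplicative transformation of cohomology theories [Do]. We assume throughout that $E$ is *rationally even*, that is, $V^{\mathrm{odd}}=0$.

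As in [BS], forms in $\Omega^*(M;V)$ are graded by total degree and locally take values in a finite-dimensional subspace of $V$.

We state the axioms of [BS] for a general complex of forms. Suppose given a graded group $E^*$, a cochain complex $A$, and a homomorphism $\mathrm{ch}\colon E^*\to H^*(A)$. Let $L\subset A$ be the group of cocycles whose class lies in the image of $\mathrm{ch}$. An *extension in degree $n$* is an abelian group $G$ with homomorphisms $I\colon G\to E^n$, $R\colon G\to A^n_{\mathrm{cl}}$ and $a\colon A^{n-1}\to G$ such that $Ra=d$, $[Rx]=\mathrm{ch}(Ix)$, and
$$0\to L^{n-1}\to A^{n-1}\xrightarrow{\ a\ }G\xrightarrow{\ I\ }E^n\to0$$
is exact. A *differential extension* of $E$ consists of contravariant functors $\hat E^n$ on smooth manifolds, with $\hat E^n(M)$ naturally an extension in degree $n$ for $E^*(M)$ and $\Omega^*(M;V)$.

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\pi\colon\mathbb T\times M\to M$ be the projection. We integrate forms over $\mathbb T$ from the left, as in [U1], so that $\int dt\wedge\pi^*\omega=\omega$.

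**Theorem** (Upmeier [U1]). *Every rationally even multiplicative cohomology theory $E$ has a differential extension $\hat E$ with the following properties.*

1. *$\hat E^*$ is a functor to unital graded commutative rings, $I$ and $R$ are unital ring homomorphisms, and $a(\alpha)\cup x=a(\alpha\wedge Rx)$.*

2. *There are natural homomorphisms $\int\colon\hat E^{n+1}(\mathbb T\times M)\to\hat E^n(M)$ that commute with $I$ and $R$, anticommute with $a$, and satisfy $\int\pi^*=0$. Reflecting the circle changes the sign of $\int$, and exchanging two circles changes the sign of $\int\!\int$. Moreover,*
$$\int(z\times w)=\Big(\int z\Big)\times w,\qquad \int(w\times z)=(-1)^{|w|}\,w\times\int z .$$

Manifolds need not be compact, and no finiteness or countability is assumed of the coefficients.

### Previous results

Hopkins and Singer [HS] constructed additive differential extensions for all $E$. Products were known in special cases, including ordinary cohomology [CS] and, on compact manifolds, Landweber exact theories [BSSW]. Bunke and Schick [BS] proved uniqueness for rationally even theories with countable coefficients.

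The only proof of the full theorem that I know is Upmeier's [U1]; see also his thesis [U2]. Recent work [FL] still refers to Upmeier for these structures. His proof writes addition and multiplication on Hopkins–Singer cocycles, using representing maps, correcting cochains, and a chain homotopy between the wedge and cup products. For each algebraic law he chooses a homotopy and shows that the resulting obstruction cochain is a coboundary. The odd degrees then require a theory for pairs, an integration map, and cocycle computations with double integrals.

A second approach uses sheaves of spectra and $\infty$-categories [Bu, §4.6], [BG], [BNV]. It needs no evenness, but it starts from an $E_\infty$ ring spectrum with a commutative differential graded model of its realification. It therefore does not give the theorem as stated. For example, $BP$ satisfies our hypotheses and has no $E_\infty$ structure [La], [Se].

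### What is new

The new contributions are the construction and the proof. In even degrees the construction is the single formula
$$D^n(X)=\operatorname*{colim}_{X\to Y}\ \{(y,\omega)\in E^n(Y)\times A^n_{\mathrm{cl}}(Y):\ \mathrm{ch}\,y=[\omega]\},$$
where $Y$ runs over simplicial sets with no odd rational homology and $A$ denotes simplicial differential forms. The algebraic laws hold in the colimit because they hold for pairs $(y,\omega)$. Exactness follows from one mapping cone argument. Odd degrees come from suspension, and all their signs come from the flip of $S^1\wedge S^1$.

The proof occupies Sections 2–5. It assumes no existence theorem for differential cohomology, even an additive one. It uses no cochain-level products, coherence homotopies, structured ring spectra, or differential cohomology of pairs. Section 6, which the proof does not need, identifies the result with the Hopkins–Singer model and recovers the exact sequence of a pair from [U1].

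Three ideas are borrowed. That $I$ and $R$ determine an even-degree class when odd cohomology vanishes goes back to [CS] and underlies [BS]. The use of circles to reach odd degrees appears in [BS] and [U1]. The definition of integration from the product follows [BS, §4], and we include its proof.

## 2. Preliminaries

A *space* is a pointed simplicial set. Maps are pointed, and the cohomology of spaces is reduced. We write $H^n(X)=\prod_i\tilde H^i(X;V^{n-i})$, and $CX\supset X$ denotes the reduced cone.

Let $U^n$ be the simplicial vector space $[j]\mapsto\Omega^n(\Delta^j;V)$, pointed by $0$. A *form* of degree $n$ on $X$ is a map $X\to U^n$. Thus it is a compatible family of smooth forms on the simplices of $X$, vanishing at the base point. Forms make up a complex $A(X)$, and they glue along pushouts. The wedge product gives a strictly associative, unital, graded commutative product
$$\times\colon A(X)\otimes A(Y)\to A(X\wedge Y).$$

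We use the following classical facts.

* **(F1)** Forms extend from any subspace. In particular, $U^n$ is contractible.
* **(F2)** Integration over simplices is a natural chain map inducing a multiplicative isomorphism $H^*(A(X))\cong H^*(X)$.
* **(F3)** Let $sM$ be the smooth singular complex of a manifold $M$. Then $|sM|\to M$ is a homotopy equivalence, and $\Omega^*(M;V)\to A(sM_+)$ is an injective quasi-isomorphism of algebras.
* **(F4)** The rational homology of a connected loop space is the enveloping algebra of its rational homotopy Lie algebra [MM, Appendix].

Facts (F1)–(F3) constitute the simplicial de Rham theorem; see [Du, Chapters 1–2] or [FHT, §§10–11]. They are stated there with real coefficients. The same proofs apply to each $V^j$, since the extension and Poincaré lemmas survive tensoring with a vector space. One then takes the product over $j$.

Put $S^1=\Delta^1/\partial\Delta^1$ and $S^k=(S^1)^{\wedge k}$. Let $\theta\in E^1(S^1)$ be the suspension of $1$. Multiplication by $\theta$ is the suspension isomorphism, and $\mathrm{ch}\,\theta=[dt]$.

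**Lemma 1.** *Let $G$ be an extension in degree $n$ for $E^*$ and $A$.*

*(a) Every pair $(x,\omega)\in E^n\times A^n_{\mathrm{cl}}$ with $\mathrm{ch}\,x=[\omega]$ equals $(Ig,Rg)$ for some $g\in G$. If $H^{n-1}(A)=0$, then $g$ is unique.*

*(b) If the inclusion of a subcomplex $A'\subset A$ is a quasi-isomorphism, then $R^{-1}(A')$ is an extension for $E^*$ and $A'$.*

*(c) A homomorphism between two extensions for $E^*$ and $A$ that commutes with $I$ and $a$ is an isomorphism.*

*Proof.* (a) Choose $g$ with $Ig=x$, write $\omega-Rg=d\alpha$, and replace $g$ by $g+a(\alpha)$. Two solutions differ by $a(\beta)$ with $\beta$ closed, and $a$ kills exact forms.

(b) By (a), $I$ is still onto. The kernel of $a$ on $A'$ is $L\cap A'$, as required. If $a(\alpha)\in R^{-1}(A')$, then $d\alpha\in A'$. Since $A/A'$ is acyclic, $\alpha=\alpha'+d\beta$ with $\alpha'\in A'$, and so $a(\alpha)=a(\alpha')$.

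(c) This is the five lemma. ∎

## 3. Even degrees

In this section $n$ and $m$ are even. Call a space $Y$ *even* if $H_i(Y;\mathbb Q)=0$ for all odd $i$. Since $V$ is even, this implies $H^{n-1}(Y)=0$. Contractible spaces, $S^0$ and $S^2$ are even. By the Künneth theorem, so are finite products and smash products of even spaces.

For any space $X$, put
$$P^n(X)=\{(x,\omega)\in E^n(X)\times A^n_{\mathrm{cl}}(X):\ \mathrm{ch}\,x=[\omega]\}.$$
Componentwise multiplication gives an associative, unital, commutative product $P^n(X)\otimes P^m(X')\to P^{n+m}(X\wedge X')$. Let $\upsilon\in A^{n-1}(U^{n-1})$ be the identity map, so that $\alpha^*\upsilon=\alpha$ for every form $\alpha$ of degree $n-1$.

**Lemma 2.** *There are an even space $Q$ and an element $q\in P^n(Q)$ such that every element of every $P^n(X)$ is a pullback of $q$.*

*Proof.* Let $K$ be a Kan complex representing $E^n$, with universal class $u$. It is equivalent to a loop space, so its components are all equivalent. Its homotopy groups $\pi_iK=E^{n-i}(S^0)$ are torsion for odd $i$. Hence $K$ is even by (F4).

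Choose a closed form $\iota$ representing $\mathrm{ch}\,u$. Put $Q=K\times U^{n-1}$ and $q=(u,\iota+d\upsilon)$, omitting pullbacks along the projections. Given $(x,\omega)\in P^n(X)$, choose $c\colon X\to K$ with $c^*u=x$, and write $\omega=c^*\iota+d\beta$. Then $(c,\beta)^*q=(x,\omega)$. ∎

**Definition.** A *cycle* on $X$ is a pair $(f,p)$, where $f\colon X\to Y$ is a map to an even space and $p\in P^n(Y)$. Let $D^n(X)$ consist of the classes $[f,p]$ under the equivalence relation generated by
$$(gf,p)\sim(f,g^*p)\qquad\text{for maps $g$ between even spaces.}\tag{1}$$

By Lemma 2, each class has a representative $(f\colon X\to Q,\,q)$, so $D^n(X)$ is a set. Define pullback, sum and external product by
$$
\begin{aligned}
h^*[f,p]&=[fh,\,p],\\
[f,p]+[f',p']&=[(f,f'),\ \mathrm{pr}_1^*p+\mathrm{pr}_2^*p'],\\
[f,p]\times[f',p']&=[f\wedge f',\ p\times p'].
\end{aligned}
$$
By naturality, these formulas respect (1) in each variable.

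Finitely many classes in $D^n(X)$ can be written with the same $f$, by mapping to the product of their targets. Applying (1) to the diagonal gives $[f,p]+[f,p']=[f,p+p']$, and applying it to $Y\to *$ shows that $[f,0]$ is independent of $f$. So $D^n(X)$ is an abelian group and $\times$ is biadditive. The product is natural, associative and commutative because the product on $P$ is. Its unit is $[\mathrm{id}_{S^0},(1,1)]$.

Define the structure maps by
$$(I,R)[f,p]=f^*p\in P^n(X),\qquad a(\alpha)=[\alpha,(0,d\upsilon)]\quad\text{for }\alpha\in A^{n-1}(X).$$
All three are natural. The maps $I$ and $R$ preserve sums, products and the unit, and $Ia=0$, $Ra=d$. For $f\colon X\to Y$ with $Y$ even and $\beta\in A^{n-1}(Y)$, relation (1) with $g=\beta$ gives
$$[f,(0,d\beta)]=a(f^*\beta).\tag{2}$$
Taking $f=(\alpha,\alpha')$ and $\beta=\mathrm{pr}_1^*\upsilon+\mathrm{pr}_2^*\upsilon$ shows that $a$ is additive. For $x=[f,(y,\omega)]$, formula (2) also gives
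$$a(\alpha)\times x=[\alpha\wedge f,\ (0,d(\upsilon\times\omega))]=a(\alpha\times Rx),\tag{3}$$
where $\alpha\wedge f$ is the smash product of maps. Only exactness remains.

**Proposition 3.** *$D^n(X)$ is an extension in degree $n$ for $E^*(X)$ and $A(X)$.*

*Proof.* The map $I$ is onto by Lemma 2.

For a cycle $(f\colon X\to Y,\,p)$, let $C_f=Y\cup_fCX$ be the mapping cone. Call $\alpha\in A^{n-1}(X)$ a *primitive* of $(f,p)$ if there are $\bar p\in P^n(C_f)$ and $\gamma\in A^{n-1}(CX)$ with
$$\bar p|_Y=p,\qquad \bar p|_{CX}=(0,d\gamma),\qquad \gamma|_X=\alpha .$$
Here restriction means pullback along the canonical maps. We use the exact sequence
$$E^{n-1}(Y)\to E^{n-1}(X)\xrightarrow{\ \delta\ }E^n(C_f)\to E^n(Y)\to E^n(X)$$
and its analogue for $H$. In the latter, $\delta$ is injective because $Y$ is even.

*(i) A cycle $(f,p)$ has a primitive if and only if $I[f,p]=0$.*

If $\alpha$ is a primitive, then $f^*p=(0,d\alpha)$. Conversely, let $p=(y,\omega)$ with $f^*y=0$. Extend $y$ to $\bar y\in E^n(C_f)$, and represent $\mathrm{ch}\,\bar y$ by a closed form $\bar\omega$. Then $\bar\omega|_Y-\omega=d\lambda$ for some $\lambda$. Extending $\lambda$ by (F1) and subtracting its differential, we arrange that $\bar\omega|_Y=\omega$. Since $CX$ is contractible, $(\bar y,\bar\omega)|_{CX}$ has the form $(0,d\gamma)$.

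*(ii) The primitives of $(f,0)$ are exactly the elements of $L^{n-1}$.*

Such a primitive is closed. Let $\alpha$ be any closed form and $\gamma$ any extension of it to $CX$. The forms $0$ on $Y$ and $d\gamma$ on $CX$ glue to a form representing $\delta[\alpha]$. The classes in $E^n(C_f)$ that vanish on $Y$ are the classes $\delta x$. So $\alpha$ is a primitive exactly when $\delta[\alpha]=\delta\,\mathrm{ch}\,x$ for some $x$. Since $\delta$ is injective on $H^{n-1}(X)$, this says that $\alpha\in L^{n-1}$.

*(iii) Equivalent cycles have the same primitives.*

The conditions defining a primitive are additive. By (ii), the primitives of a cycle therefore form either the empty set or a coset of $L^{n-1}$. Pulling back along the map $C_f\to C_{gf}$ induced by $g$ shows that each primitive of $(gf,p)$ is a primitive of $(f,g^*p)$. By (i), these two sets are both empty or both cosets. Hence they are equal.

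*(iv) $\alpha$ is a primitive of $(f,p)$ if and only if $[f,p]=a(\alpha)$.*

Let $\alpha$ be a primitive. By Lemma 2, write $\bar p=g^*q$ with $g\colon C_f\to Q$. The composite $X\to C_f\to Q$ factors through both of the even spaces $Y$ and $CX$. So (1) and (2) give
$$[f,p]=[X\to Q,\ q]=[X\to CX,\ (0,d\gamma)]=a(\alpha).$$
For the converse, by (iii) it suffices to show that $\alpha$ is a primitive of $(\alpha,(0,d\upsilon))$. Extend $\upsilon$ to a form $\bar\upsilon$ on $C_\alpha$, and take $\bar p=(0,d\bar\upsilon)$ and $\gamma=\bar\upsilon|_{CX}$.

Now (i) and (iv) give $\ker I=\operatorname{im}a$, while (ii) and (iv) give $\ker a=L^{n-1}$. ∎

## 4. All degrees

Put $\theta_k=\theta^{\times k}\in E^k(S^k)$ and $v_k=dt^{\times k}\in A^k(S^k)$. The map $x\mapsto x\times\theta_k$ identifies $E^*(X)$ with $E^{*+k}(X\wedge S^k)$. The map $\omega\mapsto\omega\times v_k$ is a quasi-isomorphism $A^*(X)\to A^{*+k}(X\wedge S^k)$ by (F2). It is injective, because on each prism $\Delta^j\times[0,1]^k$ it is multiplication by $dt_1\wedge\dots\wedge dt_k$. These two maps are compatible with $\mathrm{ch}$.

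For any integer $n$ and any $k\ge0$ with $n+k$ even, Lemma 1(b) shows that
$$B^{n,k}(X)=\{z\in D^{n+k}(X\wedge S^k):\ Rz\in A^n(X)\times v_k\}$$
is an extension in degree $n$ for $E^*(X)$ and $A(X)$. We use $I,R,a$ for its structure maps under these identifications.

For $z\in B^{n,k}(X)$ and $w\in B^{m,l}(Y)$, let $z*w$ be the pullback of $z\times w$ along the map
$$X\wedge Y\wedge S^l\wedge S^k\longrightarrow X\wedge S^k\wedge Y\wedge S^l$$
that moves $S^k$ past $Y\wedge S^l$. Classes and forms of even degree on $Y\wedge S^l$ produce no sign under this move. In particular, $(\omega\times v_k)\times(\eta\times v_l)$ pulls back to $\omega\times\eta\times v_{l+k}$ for all $\omega\in A(X)$ and $\eta\in A^m(Y)$. Hence $z*w\in B^{n+m,k+l}(X\wedge Y)$, the maps $I$ and $R$ are multiplicative, and (3) gives
$$a(\alpha)*w=a(\alpha\times Rw).$$
The product $*$ has the unit of $D$ as its unit. It is associative, since both bracketings are the pullback of the triple product in $D$ along the same shuffle.

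Since $S^2$ is even, we have a class
$$\sigma=[\mathrm{id}_{S^2},(\theta_2,v_2)]\in B^{0,2}(S^0),\qquad I\sigma=1,\quad R\sigma=1.$$

**Lemma 4.** *The map $z\mapsto z*\sigma$ is an isomorphism $B^{n,k}(X)\to B^{n,k+2}(X)$. A permutation of the circles in $S^k$ acts on $B^{n,k}(X)$ by its sign.*

*Proof.* The map commutes with $I$, $R$ and $a$, so it is an isomorphism by Lemma 1(c).

Permutations preserve $B^{n,k}(X)$, since they change $v_k$ only by a sign. The flip $\tau$ of $S^1\wedge S^1$ negates both $\theta_2$ and $v_2$, so $\tau^*\sigma=-\sigma$ by (1). For $k\ge2$, every element of $B^{n,k}(X)$ has the form $z*\sigma$. Thus the transposition of the first two circles acts by $-1$. So do its conjugates, and they generate the symmetric group. ∎

Because $D$ is commutative, $z*w$ and $w*z$ correspond under exchanging $X$ with $Y$ and $S^k$ with $S^l$. By Lemma 4, the second exchange contributes the sign $(-1)^{kl}=(-1)^{nm}$. So $*$ is graded commutative, and in particular $\sigma$ is central. The product therefore passes to
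$$\hat E^n(X):=\operatorname{colim}\big(B^{n,k}(X)\xrightarrow{*\sigma}B^{n,k+2}(X)\xrightarrow{*\sigma}\cdots\big).$$

This is a colimit of isomorphisms of extensions. Thus $\hat E^n(X)$ is a natural extension in every degree, equal to $D^n(X)$ for even $n$. It has an associative, unital, graded commutative product, which we again write $\times$. The maps $I$ and $R$ preserve products and the unit, and (3) holds in all degrees.

## 5. Proof of the theorem

**Part 1.** For a manifold $M$, define
$$\hat E^n(M)=\{x\in\hat E^n(sM_+):\ Rx\in\Omega^n(M;V)\}.$$
By (F3) and Lemma 1(b), this is a differential extension. Pullback along the diagonal makes $\hat E^*(sM_+)$ a unital graded commutative ring. The subgroup $\hat E^*(M)$ is the preimage of a subring under the ring homomorphism $R$, so it is a subring. The remaining assertions of part 1 are inherited from Section 4.

**Part 2.** Regard $\theta$ as a class on $\mathbb T=|S^1|$. Every class in $E^{n+1}(\mathbb T\times M)$ is uniquely of the form $\theta\times x+\pi^*y$, and its integral is $x$. This integral commutes with $\mathrm{ch}$, so integration of forms preserves $L$.

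By Lemma 1(a), choose $e\in\hat E^1(\mathbb T)$ with $Ie=\theta$ and $Re=dt$. By exactness, every $z\in\hat E^{n+1}(\mathbb T\times M)$ can be written as
$$z=e\times x+\pi^*y+a(\alpha).$$
Define
$$\int z=x-a\Big(\int\alpha\Big).\tag{4}$$

To see that this is well defined, it suffices by additivity to treat $z=0$. Then $Ix=0$ and $Iy=0$, so $x=a(\xi)$ and $y=a(\eta)$. Part 1 gives $e\times a(\xi)=-a(dt\times\xi)$, and hence
$$-dt\times\xi+\pi^*\eta+\alpha\in L.$$
Integrating gives $-\xi+\int\alpha\in L$, so $x-a(\int\alpha)=0$.

It follows directly from (4) that $\int$ is additive and natural, kills $\pi^*$, commutes with $I$, and anticommutes with $a$. It commutes with $R$ because $\int d=-d\int$ on forms. For any class $w$ on another manifold,
$$z\times w=e\times(x\times w)+\pi^*(y\times w)+a(\alpha\times Rw),$$
and therefore
$$\int(z\times w)=x\times w-a\Big(\Big(\int\alpha\Big)\times Rw\Big)=\Big(\int z\Big)\times w.$$
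The formula for $w\times z$ follows by graded commutativity.

Since $V^{-1}=0$, a class in $\hat E^1(\mathbb T)$ killed by $I$ and $R$ is $a$ of a constant function, and so is pulled back from a point. This shows that (4) does not depend on $e$. Applied to $r^*e+e$, where $r$ is the reflection, it gives $\int(r\times\mathrm{id})^*=-\int$.

Finally, by exactness, a class on $\mathbb T\times\mathbb T\times M$ is a sum of a term $e\times e\times x$, classes pulled back along the two projections to $\mathbb T\times M$, and a term $a(\alpha)$. The double integral sends these to $x$, $0$ and $a(\int\!\int\alpha)$ respectively. Exchanging the circles exchanges the two projections and negates both $e\times e$ and $\int\!\int\alpha$. It therefore negates $\int\!\int$. This completes the proof. ∎

## 6. Two complements

### 6.1. The Hopkins–Singer model

Fix an $\Omega$-spectrum $(E_n)$ for $E$ and fundamental cocycles $\iota_n$ compatible with suspension. The Hopkins–Singer group of $M$ consists of classes of triples $(c,\omega,h)$. Here $c\colon M\to E_n$ is a map, $\omega$ is a closed form, and $h$ is a cochain with $\delta h=\omega-c^*\iota_n$. This group is $\pi_0$ of the homotopy pullback of infinite loop spaces
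$$\mathrm{Map}(M,E_n)\longrightarrow\mathcal Z^n(M;V)\longleftarrow\Omega^n_{\mathrm{cl}}(M;V).$$
The middle term is the simplicial abelian group of cocycles, with $\pi_i=H^{n-i}(M;V)$, and the right term is discrete [HS, §4].

The same definition applies to a space $X$, using pointed maps $|X|\to E_n$, reduced cochains and $A^n_{\mathrm{cl}}(X)$. Call the resulting group $G^n(X)$. By (F2), the homotopy fibre of the right-hand map has $\pi_0=A^{n-1}(X)/\operatorname{im}d$. The homotopy exact sequence then makes $G^n(X)$ a natural extension, with $a(\alpha)=[*,d\alpha,\alpha]$. By (F3), the Hopkins–Singer group of $M$ is the subgroup of $G^n(sM_+)$ on which $R$ takes values in $\Omega^n(M;V)$.

Adjunction and integration over prisms give a natural homomorphism
$$\int_G\colon G^{n+1}(S^1\wedge X)\to G^n(X),\qquad[c,\omega,h]\mapsto\Big[c^{\mathrm{adj}},\int\omega,-\int h\Big].$$
It commutes with $I$ and $R$ and anticommutes with $a$. The integration of [U1, §3] is given by this formula on classes relative to $0\times M$, and is zero on the image of $\pi^*$.

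**Proposition 5.** *$\hat E$ is isomorphic to the Hopkins–Singer extension, compatibly with $I$, $R$, $a$ and integration. In particular, the theorem holds for that model.*

*Proof.* Let $n$ be even. On even spaces, $(I,R)\colon G^n\to P^n$ is bijective by Lemma 1(a). So
$$\Phi[f,p]=f^*(I,R)^{-1}(p)$$
defines a natural homomorphism $\hat E^n(X)\to G^n(X)$ commuting with $I$, $R$ and $a$.

By Lemma 1(a), we may choose $e$ to come from the space $s\mathbb T$ pointed at $0$. Let $e_0$ be its restriction to $S^1\subset s\mathbb T$. In odd degrees, define
$$\Phi(x)=\int_G\Phi(e_0\times x).\tag{5}$$
This is again a natural homomorphism commuting with $I$, $R$ and $a$. By Lemma 1(c), $\Phi$ is an isomorphism in all degrees, and it restricts to an isomorphism on manifolds.

Equation (5) also holds in even degrees. Indeed, both sides are natural and have the same $I$ and $R$, and every even-degree $x$ is pulled back from an even space, where $(I,R)$ is injective. Thus the two integrations correspond on all classes $e\times x$. They also correspond on the classes $\pi^*y$ and $a(\alpha)$, and hence everywhere. ∎

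### 6.2. Pairs

Let $N\subset M$ be a closed submanifold, and let $\Omega^*(M,N;V)$ consist of the forms that restrict to zero on $N$. Its inclusion in $A(sM_+/sN_+)$ is a quasi-isomorphism, by (F3) and the five lemma. Lemma 1(b) therefore gives a natural extension $\hat E^n(M,N)\subset\hat E^n(sM_+/sN_+)$. Write $F^n=\ker R\subset\hat E^n$ for the flat classes.

**Proposition 6.** *There is a natural exact sequence*
$$\cdots\to F^{n-1}(M)\to F^{n-1}(N)\to\hat E^n(M,N)\to\hat E^n(M)\to\hat E^n(N)\xrightarrow{\delta I}E^{n+1}(M,N)\to E^{n+1}(M)\to\cdots$$

*Proof.* We first show that
$$\hat E^n(X/Z)\to\hat E^n(X)\to\hat E^n(Z)\tag{6}$$
is exact for spaces $Z\subset X$. The composite is zero, since it factors through $\hat E^n(*)=0$.

Let $n$ be even, and let $[f\colon X\to Y,\,p]$ vanish on $Z$. Replacing $Y$ by $Y\times CX$, we may assume that $f$ is an inclusion. By step (iv) of Proposition 3, $0$ is a primitive of $(f|_Z,p)$, with witnesses $\bar p$ and $\gamma$. Extend $\gamma$ by zero over $Y$. The form component of $\bar p-(0,d\gamma)$ vanishes on $CZ$, and the collapse $Y\cup CZ\to Y/Z$ is a weak equivalence. So $p$ comes from an element of $P^n(Y/Z)$, which we write as $g^*q$ by Lemma 2. Then $[X/Z\to Y/Z\xrightarrow{g}Q,\ q]$ is the required lift.

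For odd $n$, apply the even case to $Z\wedge S^1\subset X\wedge S^1$. The lift lies in $B^{n,1}(X/Z)$ because $A(X/Z)$ is exactly the subcomplex of forms on $X$ that vanish on $Z$. For the same reason, (6) remains exact for flat classes and for classes with smooth curvature. This gives exactness at $\hat E^n(M)$.

The exact sequence $E^{n-1}\to H^{n-1}\to F^n\to E^n\to H^n$ shows that $F$ takes weak equivalences to isomorphisms. Also $F^n(X)\cong F^{n+1}(X\wedge S^1)$ naturally: both are the kernel of $R$ on $D^{n+k}(X\wedge S^k)$, where $k\in\{1,2\}$ and $n+k$ is even. So the Puppe sequence gives long exact sequences for $F$. The kernel of $\hat E^n(M,N)\to\hat E^n(M)$ consists of flat classes, so we obtain exactness at $\hat E^n(M,N)$ and at all terms to its left.

If $x\in\hat E^n(N)$ and $\delta Ix=0$, then $x$ differs from a class restricted from $M$ by some $a(\alpha)$. Since $\alpha$ extends to $M$, so does $x$. Exactness at the remaining terms follows from the surjectivity of $I$ and the long exact sequence for $E$. ∎
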